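\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Mbar}{\overline{M}}
\newcommand{\cs}{\varsigma}
\newcommand{\ep}{\epsilon}
\newcommand{\re}{\mathrm{e}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\Ahat}{\hat{\mathsf{A}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Hst}{H^{\mathrm{st}}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\coeff}{coeff}

\title{Hodge Integrals and Wronskians}
\author{Claude}
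\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giacchetto, Pandharipande and Schuler conjectured closed formulas for Calabi--Yau quintuple Hodge integrals and established them in two limits of the weights. We give a short proof of their theorem. It rests on one recursion that removes a marking from a triple Hodge integral, obtained by applying Jacobi's identity for Wronskians to the Mari\~no--Vafa formula. The recursion replaces the closed vertex, the vacuum expectations of three, four and five operators, and the $q$-hypergeometric summations of the original argument. We also shorten the proof that the pointed formulas are equivalent to the membrane conjecture.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Building on a proposal of Brini and Schuler \cite{BS}, the paper \cite{GPS} predicts the Gromov--Witten series of certain Calabi--Yau fivefolds in terms of M2-branes and supergravity. It converts these predictions into formulas for quintuple Hodge integrals and proves the formulas in two limits.

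The last result, \cite[Thm.~1.5]{GPS}, is the main unconditional theorem of that paper, and its proof fills a section and both appendices. We reprove it in full as Theorem~\ref{thm:limits}. We also reprove the equivalence \cite[Thm.~1.3]{GPS} as Theorem~\ref{thm:equiv}. We make no claim about the conjectures outside the two limits, and we do not revisit \cite[Thms.~1.4 and 1.6]{GPS}.

\subsection{Quintuple Hodge integrals}
Let $\ep_1+\dots+\ep_5=0$ and $\Lambda_g(\ep)=\sum_k(-1)^k\lambda_k\,\ep^{g-1-k}$. For $0\le n\le5$, put
\[
 \sH_n=\sum_g\int_{\Mbar_{g,n}}\frac{\prod_{i=1}^5\Lambda_g(\ep_i)}{\prod_{j=1}^n(\ep_j-\psi_j)}\,.
\]
We call $\ep_1,\dots,\ep_n$ the \emph{marked} weights. The sum is over $g\geq2$ if $n=0$ and over $g\ge0$ otherwise, with the conventions
\[
 \int_{\Mbar_{0,1}}\frac1{w-\psi_1}=w\,,\qquad
 \int_{\Mbar_{0,2}}\frac1{(w_1-\psi_1)(w_2-\psi_2)}=\frac1{w_1+w_2}\,.
\]
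The genus-$g$ term is homogeneous of degree $2g-2-2n$. We have therefore set the genus variable of \cite{GPS} to $1$, and we compare series degree by degree. Write
\begin{gather*}
 \cs(x)=2\sinh\tfrac x2\,,\qquad \cS(x)=\frac{\cs(x)}x\,,\qquad \kappa(x)=\tfrac12\coth\tfrac x2\,,\\
 \gamma(x;u)=\exp\sum_{k>0}\frac{B_{2k}\,B_{2k+1}(x)}{2k\,(2k+1)!}\,u^{2k}\,,
\end{gather*}
where $B_k$ and $B_k(x)$ are the Bernoulli numbers and polynomials. The conjectured formulas are
\begin{align}
 \sH_n&=\sV_n\prod_{j=1}^n\sh_j\quad(1\le n\le5)\,,\qquad
 \sh_j=\prod_{i\ne j}\frac{\gamma(-\ep_i/\ep_j;\ep_j)}{\ep_i}\,,\label{eq:pointed}\\
 \sH_0&=\frac12\sum_{g>1}\frac{B_{2g-2}}{2g-2}
 \left\{\frac{\sum_i\cs(2\ep_i)}{\prod_i\cs(\ep_i)}\right\}_{2g-2}.\label{eq:unpointed}
\end{align}
Here $\{\cdot\}_k$ is the part of degree $k$, and
\begin{gather*}
 \sV_1=1\,,\qquad \sV_2=\frac{\cs(\ep_3)\cs(\ep_4)\cs(\ep_5)}{\cs(\ep_1+\ep_2)}\,,\qquad
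 \sV_3=\cs(\ep_4)^2\cs(\ep_5)^2\,,\\
 \sV_4=\cs(\ep_5)^2\prod_{i=1}^5\cs(\ep_i)\sum_{i=1}^4\kappa(\ep_i)\,,\qquad
 \sV_5=\prod_{i=1}^5\cs(\ep_i)^2\,\Big(\Big(\sum_{i=1}^5\kappa(\ep_i)\Big)^2-\frac14\Big).
\end{gather*}

\begin{thm}[{\cite[Thm.~1.5]{GPS}}]\label{thm:limits}\leavevmode
\begin{enumerate}
\item[(i)] Both \eqref{eq:pointed} and \eqref{eq:unpointed} are true on every hyperplane $\ep_i+\ep_j=0$, $i\ne j$.
\item[(ii)] Multiplied by $\ep_1\cdots\ep_5$, formula \eqref{eq:unpointed} and the cases $n=1,2,3$ of \eqref{eq:pointed} are true modulo $(\ep_4,\ep_5)^2$.
\end{enumerate}
\end{thm}

For $n=2$, both sides of \eqref{eq:pointed} have a pole along $\ep_1+\ep_2=0$. We prove (i) there in the strong sense that their difference is regular and vanishes. In (ii), the denominators $\ep_1,\ep_2,\ep_3,\ep_1+\ep_2$ are understood to be invertible.

\subsection{Removing a marking}
Write the weights on a hyperplane $\ep_i+\ep_j=0$ as $a_1,a_2,a_3,t,-t$, with $a_1+a_2+a_3=0$. Mumford's relation $\Lambda_g(t)\Lambda_g(-t)=(-t^2)^{g-1}$ \cite{Mum} turns $\sH_n$ into $H(\ep_1^{-1},\dots,\ep_n^{-1})$, where
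\[
 H(z_1,\dots,z_m)=\sum_g(-t^2)^{g-1}\int_{\Mbar_{g,m}}
 \frac{\Lambda_g(a_1)\Lambda_g(a_2)\Lambda_g(a_3)}{\prod_j(z_j^{-1}-\psi_j)}\,.
\]
We normalize by the one-point series and set
\[
 W(z_1,\dots,z_m)=\frac{H(z_1,\dots,z_m)}{H(z_1)\cdots H(z_m)}\,,\qquad q=\re^t\,,\qquad [x]=q^{x/2}-q^{-x/2}\,.
\]
For $B\subset\{1,\dots,m\}$, let $z_B=(z_l)_{l\in B}$ and $|z_B|=\sum_{l\in B}z_l$.

\begin{thm}\label{thm:rec}
For $\{i,j,k\}=\{1,2,3\}$ and $m\ge0$,
\[
 \big[1+a_i(z_1+\dots+z_m)\big]\,W(a_i^{-1},z_1,\dots,z_m)
 =[1]\sum_{\pi}\prod_{B\in\pi}\Big(-\big[a_j|z_B|\big]\big[a_k|z_B|\big]\,W(z_B)\Big),
\]
where $\pi$ runs over the set partitions of $\{1,\dots,m\}$.
\end{thm}

Every marking with weight $a_i$ can thus be removed. Only markings with weights $\pm t$ remain, so we never need more than the one- and two-point series.

\subsection{Stable maps and membranes}
Let $Z_n\supset\mathbb C^5$ be an equivariantly Calabi--Yau toric partial compactification whose only complete invariant curves are the closures $C_1,\dots,C_n$ of the first $n$ axes. Assume their classes are linearly independent, and let $\beta=\sum_j[C_j]$. Define, by localization for the torus with weights $\ep_i$,
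\[
 \sF(Z_n)=\sum_{g\ge0}\int_{[\Mbar_g(Z_n,\beta)]^\vir}1\,,\qquad
 \Ahat(Z_n)=\int_{[\Mbar_0(Z_n,\beta)]^\vir}\Ahat(T^\vir)\,,
\]
where $\Ahat$ is the multiplicative class of $x/\cs(x)$. The membrane conjecture \cite[Conj.~1.1]{GPS} states that $\sF(Z_n)=\Ahat(Z_n)$ for all $1\le n\le5$ and all such $Z_n$.

\begin{thm}[{\cite[Thm.~1.3]{GPS}}]\label{thm:equiv}
The membrane conjecture is equivalent to \eqref{eq:pointed} for $1\le n\le 5$.
\end{thm}

\subsection{Earlier work}
The only earlier proof of Theorem~\ref{thm:limits} that we know is in \cite{GPS}. It derives each triple Hodge series separately. Some come from localization on the closed vertex \cite{BK} and on a local surface. The others come from vacuum expectations of up to five Okounkov--Pandharipande operators \cite{OP}, evaluated by $q$-Chu--Vandermonde summations and limits. Related results on fivefolds appear in \cite{Sch,HS}.

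We keep from \cite{GPS} the reduction of both limits to triple Hodge integrals, including Lemma~\ref{lem:lambda}. We also keep the idea of continuing the two-point sum to the anti-diagonal, and the calculation of $\Ahat(Z_n)$. All of these are proved again below.

The bilinear equation behind Theorem~\ref{thm:rec} is a differential Fay identity of the Toda hierarchy, and we claim no novelty for it. Okounkov \cite{Ok} obtained Toda equations for Hurwitz numbers. Zhou \cite{Zh} showed that triple Hodge series are KP and Toda tau functions, and closely related equations of Volterra type are studied in \cite{LYZZ,Tak}. Our contribution is to use this equation for all three weights at once, which gives the closed forms of Corollary~\ref{cor:three}. The parity argument at the end of Section~\ref{sec:membranes} replaces the shift equation and the appeal to Theorem~\ref{thm:limits} in \cite{GPS}.

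\subsection*{AI disclosure}
This note was written by an AI system and has not been refereed.

\subsection*{Notation}
Put $e_3=a_1a_2a_3$, $e_5=\ep_1\cdots\ep_5$, and
\[
 \cs_i=\cs(a_i)\,,\qquad \Delta=\cs_1\cs_2\cs_3\,,\qquad K=\kappa(a_1)+\kappa(a_2)+\kappa(a_3)\,.
\]
Since $\sum a_i=0$, the addition formulas give
\begin{gather}
 \sum_i\re^{\pm a_i}-3=-\Delta\big(K\mp\tfrac12\big)\,,\qquad
 \kappa(a_1)+\kappa(a_2)=-\frac{\cs_3}{\cs_1\cs_2}\,,\label{eq:trig1}\\
 \cs_3^2=\cs_1^2+\cs_2^2+2\cs_1\cs_2\cosh\tfrac{a_3}2\,,\qquad
 K^2-\tfrac14=\sum_i\cs_i^{-2}\,.\label{eq:trig2}
\end{gather}
The series $\gamma$ is even in $u$. The shift and reflection rules for Bernoulli polynomials give
\begin{equation}\label{eq:gamma}
 \gamma(0;u)=1\,,\qquad \gamma(x+1;u)=\cS(ux)\,\gamma(x;u)\,,\qquad \gamma(x;u)\,\gamma(1-x;u)=1\,.
\end{equation}
In terms of $L(x;w)=\log\gamma(-x/w;w)$, this implies $L(0;w)=0$ and
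\begin{equation}\label{eq:L}
 L(x-w;w)=L(x;w)+\log\cS(x)=-L(x;-w)\,.
\end{equation}
A bar over a series means division by its term of lowest degree. The two sides of \eqref{eq:pointed} have the same lowest term, namely $(\sum_{j\le n}\ep_j^{-1})^{n-3}/(e_5\,\ep_1\cdots\ep_n)$.

\section{Triple Hodge integrals}\label{sec:triple}

In this section we prove Theorem~\ref{thm:rec} and iterate it. We then compute the one series that it does not reach, the stable part $\Hst(z,-z)$ of the two-point series on the anti-diagonal.

\subsection{Preliminaries}
The coefficient of each power of $t$ in $W$ is a rational function, invariant under $(a,z)\mapsto(ra,z/r)$. Its only pole in the $z_j$ is a simple pole along $z_1+z_2=0$ when $m=2$. To prove an identity, we may therefore take
\[
 (a_1,a_2,a_3)=(1,f,-c)\,,\qquad c=f+1\,,
\]
with $f$ an indeterminate, and take the $z_j$ to be positive (or negative) integers. By the same homogeneity, the substitution $z_j=\pm t^{-1}$ makes sense degree by degree.

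Our input is the Mari\~no--Vafa formula, in two published forms. Let $s_\lambda$ be the Schur function in the power sums $p_k$, let $\ct(\lambda)=\sum_{(i,j)\in\lambda}(j-i)$, and let $h(\square)$ denote hook length. Put
\[
 \tau=\sum_\lambda\frac{q^{(f+\frac12)\ct(\lambda)}}{\prod_{\square\in\lambda}[h(\square)]}\,s_\lambda\,.
\]
The first form \cite{LLZ} (see also \cite[Thm.~1]{OP}) is
\begin{equation}\label{eq:MV}
 \log\tau=\sum_{m\ge1}\frac1{m!}\sum_{\mu\in\mathbb Z_{>0}^m}H(\mu_1,\dots,\mu_m)
 \prod_{j=1}^m\frac{tfc}{\mu_j}\binom{c\mu_j-1}{\mu_j-1}p_{\mu_j}\,.
\end{equation}

The second is the operator form \cite[Eq.~(2.15) and Thm.~2]{OP}, which we use only for one and two markings. It gives
\begin{equation}\label{eq:one}
 H(z)=-\frac{G(z)}{t^2e_3z}\,,\qquad G(z)=\prod_{i=1}^3\gamma(-a_iz;t)\,.
\end{equation}
At positive integers, it expresses $W$ as the connected vacuum expectation of the operators
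\[
 [fz_j]\sum_{k\in\mathbb Z}\frac{(cz_j)_k}{(z_j+1)_k}\,\cE_k(tfz_j)\,,\qquad\text{where } (x)_0=1\,,\quad (x)_{k+1}=[x+k]\,(x)_k\,.
\]
Here $\langle\cE_k(x)\cE_l(y)\rangle^\circ$ is $\cs(k(x+y))/\cs(x+y)$ if $k=-l>0$, and zero otherwise. So for a positive integer $d$,
\begin{equation}\label{eq:two}
 W(z,d)=[fz][fd]\sum_{k=1}^d\frac{[kf(z+d)]}{[f(z+d)]}\prod_{l=0}^{k-1}\frac{[cz+l]\,[d-l]}{[z+1+l]\,[cd-1-l]}\,.
\end{equation}
The sum is finite, so \eqref{eq:two} holds for all $z$. From \eqref{eq:one} and \eqref{eq:gamma} we also record
\begin{equation}\label{eq:values}
 H(a_j^{-1})=-\frac{a_j}{e_3\,t\,\cs(t)}\,,\qquad H(t^{-1})H(-t^{-1})=-\frac1{t^2e_3\Delta}\,.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:rec}}
By symmetry, take $i=1$. Let $\partial=\partial/\partial p_1$ and $D=\sum_kkp_k\,\partial/\partial p_k$, and write $\tau_x=q^{xD}\tau$. The complete symmetric functions satisfy $\partial h_l=h_{l-1}$. Define
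\[
 \phi_b=\sum_{l\ge0}\frac{q^{(f+\frac12)\binom l2+bl}}{[1][2]\cdots[l]}\,h_l\,,\qquad
 \Wr_{N,b}=\det\big(\partial^j\phi_{b+i}\big)_{0\le i,j<N}\,.
\]
The Cauchy--Binet formula writes $\Wr_{N,b}$ as a sum over $0\le l_0<\dots<l_{N-1}$, that is, over partitions with at most $N$ rows, via $l_k=\lambda_{N-k}+k$. The summand is
\[
 \prod_k\frac{q^{(f+\frac12)\binom{l_k}2+bl_k}}{[1]\cdots[l_k]}\cdot\det\big(q^{il_k}\big)\cdot\det\big(h_{l_k-j}\big)\,.
\]
The last determinant is $s_\lambda$. The Vandermonde and hook formulas \cite[\S I.1, Ex.~1]{Mac} give
\[
 \frac{\det(q^{il_k})}{\prod_k[1]\cdots[l_k]}=\frac{q^{\frac{N-1}2\sum_kl_k}}{\prod_\square[h(\square)]}\,.
\]
Moreover, $\sum_k\big(\binom{l_k}2-\binom k2\big)=\ct(\lambda)+(N-1)|\lambda|$. Hence, in degrees at most $N$, the Wronskian $\Wr_{N,b}$ is a non-zero constant times $\tau_{c(N-1)+b}$.

Jacobi's identity for Wronskians is
\[
 \Wr_{N,0}\,\partial\!\Wr_{N,1}-\Wr_{N,1}\,\partial\!\Wr_{N,0}=\Wr_{N+1,0}\Wr_{N-1,1}\,.
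\]
(It is the Desnanot--Jacobi identity for the first and last rows and the last two columns of $\Wr_{N+1,0}$.) Applying the automorphism $q^{-(c(N-1)+1/2)D}$ yields
\[
 \tau_{-1/2}\,\partial\tau_{1/2}-\tau_{1/2}\,\partial\tau_{-1/2}=C\,\tau_{f+1/2}\,\tau_{-f-1/2}
\]
in degrees below $N$, for some constant $C$. Since $\tau=1+p_1/[1]+\cdots$, the constant terms show that $C=1$. As $N$ is arbitrary, the equation holds in all degrees. Dividing by $\tau_{1/2}\tau_{-1/2}$, we obtain
\begin{equation}\label{eq:fay}
 \partial\,[D]\log\tau=\exp\big([fD][cD]\log\tau\big)\,.
\end{equation}
By \eqref{eq:MV}, we have $\log\tau=\sum_m\frac1{m!}\sum_\mu W(\mu)\,x_{\mu_1}\cdots x_{\mu_m}$, where each $x_k$ is a non-zero multiple of $p_k$ and $x_1=p_1/[1]$. The Taylor coefficients of \eqref{eq:fay} in the $x_k$ are the claimed identity at positive integers $z_j$, which suffices.\qed

\subsection{Removing two and three markings}
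Let $z_1,z_2$ be indeterminates. Attach a variable $x_w$ to each of the five labels $w\in\{a_1^{-1},a_2^{-1},a_3^{-1},z_1,z_2\}$, and put
\[
 F=\sum_{m\ge1}\frac1{m!}\sum_{w_1,\dots,w_m}W(w_1,\dots,w_m)\,x_{w_1}\cdots x_{w_m}\,.
\]
Now let $D$ multiply each monomial by the sum of its labels, and let $\partial_i$ be the derivative in the variable labeled $a_i^{-1}$. Thus $\partial_iD=(D+a_i^{-1})\partial_i$. Set
\[
 T_i=q^{a_iD}\,,\qquad S_i=[a_iD]\,,\qquad P_\pm=T_1^{\pm1}+T_2^{\pm1}+T_3^{\pm1}-3\,.
\]
The $T_i^{\pm1/2}$ are ring automorphisms, and $T_1T_2T_3=1$. Theorem~\ref{thm:rec} says that
\begin{equation}\label{eq:recF}
 \partial_iS_iF=[1]\,\re^{-S_jS_kF}\,.
\end{equation}

\begin{cor}\label{cor:three}
We have
\begin{align*}
 [1+a_1D]\,\partial_1F&=[1]\,\re^{-S_2S_3F}\,,\\
 \partial_1\partial_2F&=[1]^2\,\re^{S_3^2F}\,,\\
 \partial_1\partial_2\partial_3F&=[1]^3\big(q^{1/2}\re^{P_-F}-q^{-1/2}\re^{P_+F}\big)\,.
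\end{align*}
\end{cor}

\begin{proof}
The first line is \eqref{eq:recF} for $i=1$. Apply $\partial_2$ to it and use \eqref{eq:recF} for $i=2$. With $r=a_3/a_2$, this gives
\[
 [a_1D-r]\,\partial_1\partial_2F=-[1]^2\,\re^{-S_2S_3F}\,[a_3D+r]\,\re^{-S_1S_3F}
 =[1]^2\,[a_1D-r]\,\re^{S_3^2F}\,.
\]
For the second equality, expand the brackets $[a_3D+r]$ and $[a_1D-r]$ into two terms each and use $S_2+T_3^{\mp1/2}S_1=-T_1^{\pm1/2}S_3$. The labels are linearly independent over $\mathbb Q$, so $[a_1D-r]=[a_1(D+a_1^{-1}+a_2^{-1})]$ is injective. This proves the second line. Applying $\partial_3$ to it gives
\[
 \partial_1\partial_2\partial_3F=[1]^3\,\re^{S_3^2F}\,[1+a_3D]\,\re^{-S_1S_2F}\,,
\]
and the third line follows from $S_3^2-T_3^{\pm1/2}S_1S_2=P_\mp$.
\end{proof}

Each of the operators $-S_2S_3$, $S_3^2$, $P_\pm$ has the form $A(D)$ with $A(x)=O(x^2)$. The coefficients of $1$, $x_{z_1}$ and $x_{z_1}x_{z_2}$ in $\re^{A(D)F}$ are
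\[
 1\,,\qquad A(z_1)\,,\qquad A(z_1)A(z_2)+A(z_1+z_2)\,W(z_1,z_2)\,.
\]
The very last term vanishes at $z_2=-z_1$, because the pole of $W$ is simple. Now put $z_1=t^{-1}$ and $z_2=-t^{-1}$. At $D=\pm t^{-1}$ we have $S_i=\pm\cs_i$, and the values of $P_+$ and $P_-$ are given by \eqref{eq:trig1}. Corollary~\ref{cor:three} then yields the following values of $W$, evaluated on the arguments of a row together with those of a column.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|ccc}
 &\text{none}&t^{-1}&t^{-1},\,-t^{-1}\\\hline
 a_1^{-1}&1&-\cs(t)\,\cs_2\cs_3/\cs(a_1+t)&\cs_2^2\cs_3^2\\
 a_1^{-1},a_2^{-1}&\cs(t)^2&\cs(t)^2\cs_3^2&\cs(t)^2\cs_3^4\\
 a_1^{-1},a_2^{-1},a_3^{-1}&\cs(t)^4&-\cs(t)^4\Delta\,(K+\kappa(t))&\cs(t)^4\Delta^2(K^2-\frac14)
\end{array}
\end{equation}

\subsection{Two opposite markings}
Write $\Hst$ for the two-point series without its genus-zero term.

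\begin{lem}\label{lem:opposite}
We have $\displaystyle\Hst(t^{-1},-t^{-1})=-\frac1{t^2e_3}\sum_{i=1}^3\partial_tL(a_i;t)$.
\end{lem}

\begin{proof}
This is the case $z=t^{-1}$ of
\begin{equation}\label{eq:opp}
 \Hst(z,-z)=-\frac z{t^2e_3}\,(t\partial_t-z\partial_z)\log G(z)\,,
\end{equation}
which we may check for $a=(1,f,-c)$ at negative integers $z=-d$. Put $\delta=z+d$. The ratio of $H(z,d)$ to its genus-zero term is
\[
 1+\delta\,\frac{t^2e_3}{d^2}\,\Hst(-d,d)+O(\delta^2)\,.
\]
By \eqref{eq:one}, this ratio is also $G(z)\,\delta\,W(z,d)/z^2$ up to a factor independent of $z$. Taking logarithmic derivatives at $z=-d$, we see that \eqref{eq:opp} amounts to
\begin{equation}\label{eq:goal}
 d\;\partial_z\log\big(\delta\,W(z,d)\big)\big|_{z=-d}=t\partial_t\log\big(G(-d)/t^2\big)\,.
\end{equation}

Let $\varkappa(x)=t\kappa(tx)=\partial_x\log[x]$. By \eqref{eq:gamma}, $G(-d)/t^2$ equals $\prod_{l=1}^{d-1}[d-l]\big/\prod_{l=0}^d[cd-l]$ up to a factor independent of $t$. So the right side of \eqref{eq:goal} is
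\begin{equation}\label{eq:both}
 \sum_{l=1}^{d-1}(d-l)\,\varkappa(d-l)-\sum_{l=0}^d(cd-l)\,\varkappa(cd-l)\,.
\end{equation}
For the left side, regroup \eqref{eq:two} as
\[
 W(z,d)=[fz][cz][d]\sum_{k=1}^d\frac{[kf\delta]}{[f\delta]}\,\frac{[fd]\,Q_k(z)}{[z+k][cd-k]}\,,\qquad
 Q_k(z)=\prod_{l=1}^{k-1}\frac{[cz+l][d-l]}{[z+l][cd-l]}\,.
\]
Here $Q_k(-d)=1$, and only the term $k=d$ has a pole at $\delta=0$. For $k<d$ we have $t[fd]/([d-k][cd-k])=\varkappa(d-k)-\varkappa(cd-k)$. Therefore
\[
 \delta\,W(z,d)=\frac{d\,[d]}t\,[fz][cz]\Big(Q_d(z)-\frac\delta d\sum_{l=1}^{d-1}l\,\big(\varkappa(d-l)-\varkappa(cd-l)\big)+O(\delta^2)\Big),
\]
and the left side of \eqref{eq:goal} is
\[
 -fd\,\varkappa(fd)-cd\,\varkappa(cd)+\sum_{l=1}^{d-1}\Big(d\,\varkappa(d-l)-cd\,\varkappa(cd-l)-l\,\varkappa(d-l)+l\,\varkappa(cd-l)\Big).
\]
This equals \eqref{eq:both}.
\end{proof}

\section{The anti-diagonal limit}

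This section proves Theorem~\ref{thm:limits}(i). The weights are $a_1,a_2,a_3,t,-t$ in some order. Both sides of \eqref{eq:pointed} are symmetric in the marked weights and in the unmarked weights. We may thus assume that the marked $a_i$ come first, and that $-t$ is marked only if $t$ is.

\subsection{No markings}
Since $\sum a_i=0$, the series $\log G(z)$ has no terms of degree $0$ or $1$ in $z$. So $G$ and $\log G$ have the same coefficient of $z^3$. Using $\sum a_i^3=3e_3$, we find from \eqref{eq:one} that the coefficient of $z^2$ in $H(z)$ is
\[
 \sum_{g\ge1}\frac{B_{2g}B_{2g-2}}{4g\,(2g-2)!}\,t^{2g-2}\,.
\]
By the dilaton equation, the term with index $g\ge2$ is $2g-2$ times the genus-$g$ term of $\sH_0$. On the other hand, $\sum_i\cs(2a_i)=\Delta$ by \eqref{eq:trig1}. The fraction in \eqref{eq:unpointed} therefore restricts to $-\cs(t)^{-2}=\kappa'(t)$, whose part of degree $2g-2$ is $\frac{B_{2g}}{2g\,(2g-2)!}t^{2g-2}$. This proves \eqref{eq:unpointed}.

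\subsection{A single marking}
We claim that $\sh_j=H(\ep_j^{-1})$ for every $j$. If $\ep_j=\pm t$, the opposite weight contributes $\gamma(1;t)=1$, and the claim is \eqref{eq:one}. If $\ep_j=a_1$, then by \eqref{eq:gamma} the $\gamma$-factors of $a_2,a_3$ cancel and those of $t,-t$ multiply to $1/\cS(t)$. The claim is then \eqref{eq:values}.

\subsection{Multiple markings}
By the last paragraph, \eqref{eq:pointed} now says $W(\ep_1^{-1},\dots,\ep_n^{-1})=\sV_n$. Suppose some $a_i$ is marked. Then $W$ is an entry of \eqref{eq:table}. Substituting the weights into $\sV_n$ gives that entry directly in eight of the nine cases. In the ninth, the marked weights are $a_1,a_2,t,-t$, and \eqref{eq:trig1} gives
\[
 \sV_4=-\cs_3^2\,\cs(t)^2\Delta\,\big(\kappa(a_1)+\kappa(a_2)\big)=\cs(t)^2\cs_3^4\,.
\]

There remains the pole of the case $n=2$. Move off the hyperplane by putting $\ep_1=t$ and $\ep_2=\delta-t$, so that $\ep_3,\ep_4,\ep_5$ become $a_1,a_2,a_3$ at $\delta=0$. The lowest term of both sides of \eqref{eq:pointed} is $1/(e_5\delta)$, and $e_5=-t^2e_3$ at $\delta=0$. Lemma~\ref{lem:opposite} gives
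\[
 \overline{\sH_2}=1+\delta\sum_{i=1}^3\partial_tL(a_i;t)+O(\delta^2)\,.
\]
By \eqref{eq:L},
\[
 \log\overline{\sV_2\sh_1\sh_2}=\sum_{x\in\{\ep_3,\ep_4,\ep_5,\delta\}}\big(L(x;t)-L(x;t-\delta)\big)
 =\delta\sum_{i=1}^3\partial_tL(a_i;t)+O(\delta^2)\,,
\]
where the term $x=\delta$ is $O(\delta^2)$ because $L(0;w)=0$. Hence the two sides of \eqref{eq:pointed} differ by $O(\delta)$.\qed

\section{The \texorpdfstring{$\lambda_g\lambda_{g-1}$}{lambda}-limit}

This section proves Theorem~\ref{thm:limits}(ii). Write $\equiv$ for congruence modulo $(\ep_4,\ep_5)^2$, and put $\sigma=\ep_4+\ep_5$. In any multiple of $\sigma$ we may replace $(\ep_1,\dots,\ep_5)$ by $(a_1,a_2,a_3,0,0)$, where $\sum a_i=0$.

\subsection{Reduction to triple Hodge integrals}
Let $\iota\colon\Mbar_{g-1,n+2}\to\Mbar_{g,n}$ be the gluing map. Let $\psi,\psi'$ be the cotangent classes at the two branches of the node, and put $\xi=\sum_{k+l=2g-2}(-1)^k\psi^k\psi'^l$.

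\begin{lem}[\cite{GPS}]\label{lem:lambda}
For $g\ge1$ and $2g-2+n>0$, we have $\lambda_g\lambda_{g-1}=(-1)^{g-1}\frac{B_{2g}}{4g}\,\iota_*\xi$.
\end{lem}

\begin{proof}
On $\Mbar_{1,1}$ this is $\lambda_1=\frac1{24}\iota_*1$. On $\Mbar_g$, let $\iota'$ denote gluing along a separating node, summed over ordered splittings of the genus. The claim follows from three known relations, taken respectively from \cite[\S4.3]{FP}, \cite[Eq.~(5.2)]{Mum} and \cite[Eq.~(7)]{LP}:
\begin{gather*}
 \lambda_g\lambda_{g-1}=(-1)^{g-1}(2g-1)!\,\ch_{2g-1}(\mathbb E)\,,\\
 \frac{(2g)!}{B_{2g}}\ch_{2g-1}(\mathbb E)=\kappa_{2g-1}+\tfrac12\iota'_*\xi+\tfrac12\iota_*\xi\,,\qquad
 \kappa_{2g-1}+\tfrac12\iota'_*\xi=0\,.
\end{gather*}
Finally, $\iota_*\xi$ is compatible with pullback along forgetful maps. Indeed, the comparison terms for $\psi$ and for $\psi'$ are pushed forward to the same stratum, where they cancel because the signs alternate.
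\end{proof}

For $g\ge1$, the vanishing $\lambda_g^2=0$ gives $\ep_4\ep_5\Lambda_g(\ep_4)\Lambda_g(\ep_5)\equiv-\sigma\lambda_g\lambda_{g-1}$. We also have $\iota^*\Lambda_g(a_i)=a_i\Lambda_{g-1}(a_i)$, and $-\xi$ is the coefficient of $t^{-2g}$ in $(t-\psi)^{-1}(-t-\psi')^{-1}$. Indicating the genus by a superscript, we obtain for $0\le n\le3$
\begin{equation}\label{eq:reduce}
 e_5\,\sH_n^{(g)}\equiv-\sigma\,e_3^2\,\frac{B_{2g}}{4g}\,
 \coeff_{t^{-4}}H^{(g-1)}\big(t^{-1},-t^{-1},a_1^{-1},\dots,a_n^{-1}\big)\,.
\end{equation}

\subsection{No markings}
The part of degree $2k$ of $L(x;t)$ is $-\frac{B_{2k}\,x^{2k+1}}{2k\,(2k+1)!}\,t^{-1}$ plus a polynomial in $x$ and $t$. Lemma~\ref{lem:opposite}, with $k=g-1$, and \eqref{eq:reduce} give
\[
 e_5\,\sH_0^{(g)}\equiv\sigma e_3\,\frac{B_{2g}}{4g}\,\frac{B_{2g-2}}{(2g-2)(2g-1)!}\sum_ia_i^{2g-1}
 =\frac12\,\frac{B_{2g-2}}{2g-2}\,\sigma e_3\,\{K\}_{2g-1}\,.
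\]
Since $\ep_1+\ep_2+\ep_3+\sigma=0$, the addition formulas give
\[
 \sum_{i=1}^5\cs(2\ep_i)\equiv\sum_{i=1}^3\cs(2\ep_i)+\cs(2\sigma)=\prod_{i=1}^3\cs(\ep_i+\sigma)\equiv(1+\sigma K)\prod_{i=1}^3\cs(\ep_i)\,.
\]
So $e_5$ times the fraction in \eqref{eq:unpointed} is congruent to $\ep_1\ep_2\ep_3+\sigma e_3K$. Taking the part of degree $2g+3$ proves \eqref{eq:unpointed} in this limit.

\subsection{One, two and three markings}
Let $\cB$ act on even series by killing the part of degree $0$ and multiplying the part of degree $2g>0$ by $B_{2g}/4g$. Write the $n$-th entry in the last column of \eqref{eq:table} as $\cs(t)^{2n-2}w_n$. By \eqref{eq:values},
\[
 e_3^2\,H\big(t^{-1},-t^{-1},a_1^{-1},\dots,a_n^{-1}\big)=N_n\,\frac{w_n}\Delta\,\frac{\cS(t)^{n-2}}{t^4}\,,
\]
where $N_1=a_1$, $N_2=1/(a_1+a_2)$ and $N_3=1/e_3$. These are the values of $e_5\sH_n^{(0)}$ at $\ep_4=\ep_5=0$. Hence \eqref{eq:reduce} becomes
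\begin{equation}\label{eq:lhs}
 \overline{\sH_n}\equiv1-\cB\big(\sigma w_n/\Delta\big)\,.
\end{equation}

We now expand the right side of \eqref{eq:pointed}. The generating series of the Bernoulli polynomials gives
\[
 L(x;w)=-\cB\Big(\frac{\cs(2x+w)}{\cs(w)}\Big)\,,\qquad \log\cS(x)=\cB\big(\cs(x)^2\big)\,.
\]
Adding the terms $i=2,3$ by the sum-to-product formula and expanding the terms $i=4,5$, we find
\[
 \sum_{i=2}^5\cs(2\ep_i+\ep_1)\equiv-2\sigma\cosh\tfrac{a_2-a_3}2+2\cs(\ep_1)+2\sigma\cosh\tfrac{a_1}2
 =2\cs(\ep_1)+\sigma\cs_2\cs_3\,.
\]
By symmetry, $\log\overline{\sh_j}\equiv-\cB(\sigma\Delta/\cs_j^2)$ for $j=1,2,3$. Moreover, $\overline{\sV_1}=1$, $\overline{\sV_3}\equiv1$, and
\[
 \log\overline{\sV_2}\equiv\log\cS(\ep_3)-\log\cS(\ep_3+\sigma)\equiv-\cB\big(\sigma\,\cs(2a_3)\big)\,.
\]
Comparing with \eqref{eq:lhs}, it remains to see that
\[
 \frac{\cs_2^2\cs_3^2}\Delta=\frac\Delta{\cs_1^2}\,,\qquad
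 \frac{\cs_3^4}\Delta=\frac\Delta{\cs_1^2}+\frac\Delta{\cs_2^2}+\cs(2a_3)\,,\qquad
 \Delta\big(K^2-\tfrac14\big)=\sum_{j=1}^3\frac\Delta{\cs_j^2}\,.
\]
The first identity is the definition of $\Delta$, and the other two are \eqref{eq:trig2}. The proof of Theorem~\ref{thm:limits} is complete.\qed

\section{Membrane moduli}\label{sec:membranes}

This section proves Theorem~\ref{thm:equiv} and is independent of Sections~2--4. Write $N_{C_j/Z_n}=\bigoplus_{i\ne j}\mathcal O(d_{ij})$, where $\sum_id_{ij}=-2$. The weights at the second fixed point of $C_j$ are
\[
 \ep^{(j)}=\big(-\ep_j,\ (\ep_i-d_{ij}\ep_j)_{i\ne j}\big)\,.
\]

\subsection{Evaluating the \texorpdfstring{$\Ahat$}{A-hat}-genus}
The fixed locus in $\Mbar_0(Z_n,\beta)$ is a point for $n\le2$ and $\Mbar_{0,n}$ for $n\geq3$. Let $t_j=T_0C_j$, and let $\mathbb L_j$ be the cotangent lines on $\Mbar_{0,n}$. By the normalization sequence, $T^\vir-\sum_j\chi(C_j,N_{C_j/Z_n})$ restricts to $0$ for $n=1$, to $t_1+t_2+t_1t_2-T_0Z_n$ for $n=2$, and to
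\[
 T_{\Mbar_{0,n}}-(n-1)\,T_0Z_n+\sum_{j=1}^nt_j\,(1+\mathbb L_j^\vee)
\]
for $n\geq3$. A moving line with first Chern class $x$ contributes $1/\cs(x)$. So this difference contributes $\sV_n$ for $n\le2$. For $n\ge3$ it contributes
\[
 \frac{\prod_{i=1}^5\cs(\ep_i)^{n-1}}{\prod_{j=1}^n\cs(\ep_j)^2}\int_{\Mbar_{0,n}}\Ahat(T_{\Mbar_{0,n}})
 \prod_{j=1}^n\Big(1+\kappa(\ep_j)\psi_j+\big(\kappa(\ep_j)^2-\tfrac18\big)\psi_j^2\Big).
\]
For $n=3,4,5$ the integral is $1$, $\sum_j\kappa(\ep_j)$ and $(\sum_j\kappa(\ep_j))^2-\frac58+\frac38$. Here $\frac38=(2c_2-c_1^2)/24$ is the $\Ahat$-genus of the quintic del Pezzo surface $\Mbar_{0,5}$. The contribution is again $\sV_n$, and hence
\[
 \Ahat(Z_n)=\sV_n\prod_{j=1}^n\prod_{i\ne j}\prod_{k=0}^{d_{ij}}\cs(\ep_i-k\ep_j)^{-1}\,.
\]
For $d<0$, the symbol $\prod_{k=0}^d$ means the inverse of $\prod_{k=d+1}^{-1}$. By \eqref{eq:gamma},
\[
 \prod_{k=0}^d\cS(\ep_i-k\ep_j)^{-1}=\gamma(-\ep_i/\ep_j;\ep_j)\,\gamma(\ep_i/\ep_j-d;\ep_j)\,.
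\]
Therefore $\overline{\Ahat(Z_n)}=\overline{\sV_n}\,\prod_j\overline{\sh_j}(\ep)\,\overline{\sh_1}(\ep^{(j)})$.

\subsection{Proof of Theorem~\ref{thm:equiv}}
A fixed map of class $\beta$ has one edge over each $C_j$, one vertex over the origin, and one vertex over the other end of each $C_j$. The edge factors do not depend on the genus, so virtual localization \cite{GP} gives $\overline{\sF(Z_n)}=\overline{\sH_n}(\ep)\prod_j\overline{\sH_1}(\ep^{(j)})$. The lowest term of both $\sF(Z_n)$ and $\Ahat(Z_n)$ is the genus-zero invariant. Let $\rho_n$ be the left side of \eqref{eq:pointed} divided by the right side. Then
\begin{equation}\label{eq:ratio}
 \frac{\sF(Z_n)}{\Ahat(Z_n)}=\rho_n(\ep)\prod_{j=1}^n\rho_1(\ep^{(j)})\,.
\end{equation}
So \eqref{eq:pointed} implies the membrane conjecture.

Conversely, assume the conjecture. For $n=1$ it gives
\[
 \rho_1(\ep)\;\rho_1(-\ep_1,\,\ep_2-d_2\ep_1,\dots,\ep_5-d_5\ep_1)=1
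\]
for all integers $d_i$ with sum $-2$. Each homogeneous part of this identity is polynomial in the $d_i$, so it remains true for $d_i=2\ep_i/\ep_1$. Thus $\rho_1(\ep)\rho_1(-\ep)=1$. Since $\rho_1$ is even and has leading term $1$, it follows that $\rho_1=1$. Now \eqref{eq:ratio} gives $\rho_n=1$ for every $n$.\qed

\end{document}
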